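# A short proof of affine quantum Schur–Weyl duality over any commutative ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Hu proved that, for $n\ge2$, the extended affine Hecke algebra of type $A$ is the full centralizer of the affine $q$-Schur algebra on affine tensor space. They assume that the ground ring is a field of characteristic $0$ and that $q$ is not a root of unity. We give a short elementary proof, valid for every commutative ground ring and every invertible $q$. We show that the ideal generated by a Young symmetrizer $x_\lambda$ contains an explicit polynomial. The theorem follows because the polynomials for $\lambda=(k,r-k)$ have no common factor.

## 1. Introduction

Let $K$ be a commutative ring, $q\in K^\times$ and $n,r\ge1$. The extended affine Hecke algebra $H$ is the $K$-algebra generated by $T_1,\dots,T_{r-1}$ and commuting invertible elements $X_1,\dots,X_r$. The defining relations are the type $A$ braid relations for the $T_i$ and
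$$(T_i+1)(T_i-q)=0,\qquad T_iX_iT_i=qX_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).$$

Let $\Lambda(n,r)$ be the set of $n$-tuples of non-negative integers with sum $r$. Each $\lambda\in\Lambda(n,r)$ cuts $\{1,\dots,r\}$ into consecutive blocks of sizes $\lambda_1,\dots,\lambda_n$. Let $\mathfrak S_\lambda\subseteq\mathfrak S_r$ be the subgroup preserving each block, and put
$$x_\lambda=\sum_{w\in\mathfrak S_\lambda}T_w,\qquad M=\bigoplus_{\lambda\in\Lambda(n,r)}x_\lambda H,\qquad S=\operatorname{End}_H(M).$$
Then $S$ is the affine $q$-Schur algebra. When $q=\varepsilon^2$, the right $H$-module $M$ is isomorphic to the affine tensor space $\Omega_K^{\otimes r}$ [VV, Lemma 8.3].

**Theorem.** *Let $K$ be any commutative ring, $q\in K^\times$, $r\ge 1$ and $n\ge2$. Then*
$$\xi:H\longrightarrow \operatorname{End}_S(M)^{\mathrm{op}},\qquad \xi(h)(t)=th,$$
*is an algebra isomorphism.*

### Previous results

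For $n\ge r$ the theorem is standard, because $H$ is then a summand of $M$. Lai and Minets [LM] extend this case to many other algebras with a Bernstein presentation.

For $n<r$, Deng, Du and Fu conjectured surjectivity when $K=\mathbb C$ and $q$ is not a root of unity [DDF, Conjecture 3.8.8]. An earlier geometric argument of Pouchin [Po, Theorem 8.1] has a gap; see [FH, §1]. The best results known to us are the following.

- Fu and Hu [FH, Theorem 6.8] proved the theorem when $K$ is a field of characteristic $0$ and $q=\varepsilon^2$ is not a root of unity. They also proved injectivity over every $K$ [FH, Theorem 3.5].
- Fu [F, §5] subsequently proved it when $q=1$ and $K$ is a unique factorization domain, using the fact that $H$ is then a skew group algebra. This case is disjoint from that of Fu and Hu.

The only proof of the Fu–Hu theorem that we know is the original one [FH, §§3–6]. It obtains injectivity from length estimates in the affine symmetric group. For surjectivity it uses a Noetherian version of the Auslander–Solberg criterion, localization at height-one primes of the center, Rogawski's irreducibility criterion, composition series of principal series modules, and the Brown–Gordon–Stroppel theorem that $H$ is a Frobenius extension of its center.

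### What is new

Our proof uses none of these tools. Both injectivity and surjectivity come from one computation in $H$, Lemma 3 below. The proof also removes the restrictions on $K$ and $q$. In particular it covers roots of unity, positive characteristic and the integral form over $\mathbb Z[v,v^{-1}]$.

The idea that the ideal generated by the $x_\lambda$ is the unit ideal in codimension one is due to Fu and Hu [FH, Proposition 5.12]. We make it explicit. The intertwiners in Lemma 2 are classical [Lu, §5] and also appear in [FH]. The elimination in Lemma 3 is the device from the Dedekind–Artin proof of the independence of characters. Step 2 in Section 4 adapts Morita's argument that a generator has the double centralizer property.

### What is assumed

Let $P=K[X_1^{\pm1},\dots,X_r^{\pm1}]$, with $\mathfrak S_r$ acting by $w(X_i)=X_{w(i)}$. Let $s_i$ be the transposition of $i$ and $i+1$. Let $R_\lambda$ be the set of pairs $(i,j)$ with $i<j$ in the same block of $\lambda$. We use only two textbook facts.

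**(A)** *Bernstein basis* ([Lu, §3], [CG, §7.1]). The ring $P$ is a subalgebra of $H$, and $\{T_w\}_{w\in\mathfrak S_r}$ is a basis of $H$ both as a left and as a right $P$-module. This holds over $\mathbb Z[q^{\pm1}]$, hence over $K$ by base change.

**(B)** *Inversions of the longest element* ([Hum, §§1.7–1.8]). Let $s_{i_1}\cdots s_{i_l}$ be a reduced word for the longest element $w_\lambda$ of $\mathfrak S_\lambda$, and put $v_k=s_{i_1}\cdots s_{i_{k-1}}$. Then the pairs $(v_k(i_k),v_k(i_k+1))$, for $1\le k\le l$, list each element of $R_\lambda$ exactly once.

## 2. Two elementary lemmas

For $i\ne j$ and $\lambda\in\Lambda(n,r)$ put
$$d_{ij}=(X_i-qX_j)(X_j-qX_i),\qquad z_\lambda=\prod_{(i,j)\in R_\lambda}d_{ij},\qquad z=\prod_{i<j}d_{ij}.$$
Since $d_{ij}=d_{ji}$, the polynomial $z$ is symmetric.

**Lemma 1.** *For $i\ne j$, the elements $X_i-X_j$ and $d_{ij}$ are non-zero-divisors in $P$. An element of $P$ that is divisible by every $d_{ij}$ is divisible by $z$.*

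*Proof.* For any commutative ring $B$, a polynomial whose leading coefficient is a unit is a non-zero-divisor in $B[X^{\pm1}]$. This applies to $X_i-X_j$. It also applies to $d_{ij}$, which has leading coefficient $-q$ in each of its two variables.

If $\{k,l\}\ne\{i,j\}$, choose $m\in\{k,l\}\setminus\{i,j\}$. Then $P/(d_{ij})$ has the form $B[X_m^{\pm1}]$, so $d_{kl}$ is a non-zero-divisor in it. Thus $d_{ij}\mid d_{kl}\,g$ implies $d_{ij}\mid g$. We can therefore divide out the factors of $z$ one at a time. ∎

**Lemma 2.** *The elements $\Phi_i=(X_i-X_{i+1})T_i+(q-1)X_{i+1}$ satisfy*
$$\Phi_if=s_i(f)\,\Phi_i\quad(f\in P),\qquad \Phi_i^2=d_{i,i+1}.$$
*Every symmetric element of $P$ is central in $H$.*

*Proof.* Write $T,\Phi,X,Y$ for $T_i,\Phi_i,X_i,X_{i+1}$. From $TXT=qY$ and $qT^{-1}=T-(q-1)$ we get
$$TX=YT-(q-1)Y,\qquad TY=XT+(q-1)Y. \tag{1}$$
Hence
$$\Phi X=(X-Y)\bigl(YT-(q-1)Y\bigr)+(q-1)XY=Y\Phi .$$
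By (1), $T$ commutes with $X+Y$. So does $\Phi$, and therefore $\Phi Y=X\Phi$. As $\Phi$ commutes with the other $X_j$, the first formula follows.

The quadratic relation gives $\Phi T=(q-1)XT+q(X-Y)$. Thus
$$\Phi^2=(Y-X)\,\Phi T+(q-1)X\,\Phi=(q-1)^2XY-q(X-Y)^2=d_{i,i+1}.$$

Finally, if $f$ is symmetric, then $0=\Phi f-f\Phi=(X-Y)(Tf-fT)$. So $Tf=fT$ by (A) and Lemma 1. ∎

## 3. The key lemma

**Lemma 3.** *For every $\lambda\in\Lambda(n,r)$, the two-sided ideal $Hx_\lambda H$ contains $z_\lambda$.*

*Proof.* By (A) and Lemmas 1 and 2, the element $\delta=\prod_{i\ne j}(X_i-X_j)$ is a central non-zero-divisor of $H$. So we may compute in $H[\delta^{-1}]\supseteq H$. Put $P'=P[\delta^{-1}]$.

Say that $y\in H[\delta^{-1}]$ has *weight* $w\in\mathfrak S_r$ if $yf=w(f)y$ for all $f\in P'$. Elements of $P'$ have weight $1$, the element $\Phi_i$ has weight $s_i$, and weights multiply.

Fix a reduced word $w_\lambda=s_{i_1}\cdots s_{i_l}$, and put $\Delta=\prod_{(i,j)\in R_\lambda}(X_i-X_j)$. The element $x_\lambda$ is $T_{i_1}\cdots T_{i_l}$ plus shorter products. Substitute
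$$T_i=(X_i-X_{i+1})^{-1}\bigl(\Phi_i-(q-1)X_{i+1}\bigr),$$
and move all coefficients to the left using Lemma 2. By (B) we obtain
$$x_\lambda=\Delta^{-1}\Phi_{i_1}\cdots\Phi_{i_l}+x',$$
where $x'$ is a left $P'$-linear combination of products of fewer than $l$ factors $\Phi_i$, each with $s_i\in\mathfrak S_\lambda$. The weights of these shorter products lie in $\mathfrak S_\lambda\setminus\{w_\lambda\}$.

Multiply on the right by $\Phi_{i_l}\cdots\Phi_{i_1}$, which has weight $w_\lambda^{-1}$. Applying Lemma 2 from the middle outwards and using (B) again gives
$$\Phi_{i_1}\cdots\Phi_{i_l}\,\Phi_{i_l}\cdots\Phi_{i_1}=z_\lambda .$$
So $Hx_\lambda H$ contains the element
$$y=x_\lambda\Phi_{i_l}\cdots\Phi_{i_1}=\Delta^{-1}z_\lambda+\sum_{1\ne w\in\mathfrak S_\lambda}y_w,$$
where $y_w$ has weight $w$.

The additive operator $\theta_{ij}(h)=hX_i-X_jh$ preserves $Hx_\lambda H$. It multiplies an element of weight $w$ on the left by $X_{w(i)}-X_j$. Let $\Theta$ be the composite of the $\theta_{ij}$ over all $(i,j)\in R_\lambda$. Then $\Theta$ multiplies an element of weight $w$ on the left by
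$$\prod_{(i,j)\in R_\lambda}(X_{w(i)}-X_j).$$
For $w=1$ this product is $\Delta$. For $1\ne w\in\mathfrak S_\lambda$ it is zero, because the least $i$ moved by $w$ satisfies $(i,w(i))\in R_\lambda$. Hence $z_\lambda=\Theta(y)\in Hx_\lambda H$. ∎

## 4. Proof of the theorem

By (A) and Lemma 1, left multiplication by each $z_\lambda$ is injective on $H$.

**Step 1: $\xi$ is injective.** If $Mh=0$, then $Hx_\lambda Hh=0$ for every $\lambda$. By Lemma 3 we get $z_\lambda h=0$, so $h=0$. This step is also valid for $n=1$.

For surjectivity, fix $\varphi\in\operatorname{End}_S(M)$.

**Step 2: for each $\lambda$ there is $h_\lambda\in H$ such that**
$$\varphi(tz_\lambda)=t\,h_\lambda\qquad\text{for all }t\in M. \tag{2}$$

The map $\varphi$ commutes with the projection onto the summand $x_\lambda H$. So it restricts to a map $\varphi_\lambda:x_\lambda H\to x_\lambda H\subseteq H$.

For $t\in M$, the map $x_\lambda H\to M$, $u\mapsto tu$, extended by zero on the other summands, belongs to $S$. As $\varphi$ commutes with it,
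$$\varphi(tu)=t\,\varphi_\lambda(u)\qquad(t\in M,\ u\in x_\lambda H).$$
By Lemma 3 we can write $z_\lambda=\sum_m a_mu_m$ with $a_m\in H$ and $u_m\in x_\lambda H$. Then (2) holds with $h_\lambda=\sum_m a_m\varphi_\lambda(u_m)$.

**Step 3: for $\mu=(r,0,\dots,0)$ we have $h_\mu\in zH$.**

Note that $z_\mu=z$. Fix $i<j$. Since $n\ge2$, we may take $\lambda=(i,r-i,0,\dots,0)$. The indices $i$ and $j$ lie in different blocks of $\lambda$, so $z=cz_\lambda$ with $c\in d_{ij}P$. By (2), for all $t\in M$,
$$t\,h_\mu=\varphi(tz)=\varphi\bigl((tc)z_\lambda\bigr)=t\,c\,h_\lambda .$$
Step 1 gives $h_\mu=ch_\lambda\in d_{ij}H$.

Thus each coefficient of $h_\mu$ in the left $P$-basis $\{T_w\}$ is divisible by every $d_{ij}$. By Lemma 1 it is divisible by $z$. So $h_\mu=zh$ for some $h\in H$.

**Step 4: $\varphi=\xi(h)$.** Since $z$ is central, the map $t\mapsto tz$ belongs to $S$. It is injective, because $M$ is a direct sum of right ideals of $H$. For all $t\in M$,
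$$\varphi(t)\,z=\varphi(tz)=t\,h_\mu=(th)\,z .$$
Hence $\varphi(t)=th$. This proves the theorem. ∎

## 5. Complements

Nothing in this section is needed for the theorem.

### The center

The following description was obtained in [FH, §7] under the hypotheses of that paper. See [F, §5] for $q=1$.

**Corollary 4.** *For any $K$, any $q\in K^\times$ and $n\ge2$, the map $\xi$ restricts to an isomorphism from $P^{\mathfrak S_r}$ onto the center of $S$.*

*Proof.* The center of $S$ is $S\cap\operatorname{End}_S(M)$. By the theorem, it consists of the $\xi(h)$ with $h$ central in $H$. It remains to recall why Bernstein's description of the center of $H$ holds over $K$. One inclusion is in Lemma 2.

Conversely, let $h=\sum f_wT_w\neq0$ be central, with $f_w\in P$. Take $w$ of maximal length with $f_w\ne0$. By (1), the coefficient of $T_w$ in $hX_j-X_jh$ is $f_w(X_{w(j)}-X_j)$. Lemma 1 then forces $w=1$, so $h\in P$. Now $h\Phi_i=\Phi_ih=s_i(h)\Phi_i$. Multiplying on the right by $\Phi_i$ and cancelling $d_{i,i+1}$ gives $h=s_i(h)$. ∎

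### The hypothesis $n\ge 2$ is necessary

For $q=1$ over a field, the following is in [F, §5].

**Proposition 5.** *If $n=1$, $r\ge2$ and $K\ne0$, then $\xi$ is not surjective.*

*Proof.* Put $x=x_{(r)}$. Since $xT_i=qx$, fact (A) shows that $M=xP$ is free of rank one over $P$. Define $\partial:M\to M$ by
$$\partial(xf)=x\,\frac{f-s_1(f)}{X_1-X_2}\qquad(f\in P).$$
Put $g=X_2-qX_1$, a non-zero-divisor in $P$. By (1) we have $\Phi_1=(T_1-q)(X_2-X_1)+g$. Hence $xf\Phi_1=x\Phi_1s_1(f)=x\,s_1(f)g$. Subtracting $xfg$ and cancelling $X_2-X_1$ gives
$$t(T_1-q)=\partial(t)\,g\qquad(t\in M).$$
Right multiplication by $g$ is injective on $M$, so this identity shows that $\partial$ commutes with $S$.

If $\partial=\xi(h)$, then $hg=T_1-q$ by Step 1. Comparing coefficients of $T_1$ in the right $P$-basis shows that $g$ is a unit of $P$. This is false, because $g$ vanishes under the substitution $X_2\mapsto qX_1$. ∎

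### Quantum affine $\mathfrak{gl}_n$

If an algebra $U$ acts on $M$ through a surjection $U\to S$, then $\operatorname{End}_U(M)=\operatorname{End}_S(M)$. For $n\ge2$ the theorem then gives $H\cong\operatorname{End}_U(M)^{\mathrm{op}}$. Applied to the surjection from quantum affine $\mathfrak{gl}_n$ onto $S$ of [DDF, Theorem 3.8.1], this recovers [FH, Theorem 6.10].
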